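\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem,microtype,xcolor,float}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black]{hyperref}
\setlist{itemsep=2pt,topsep=4pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\ind}{\boldsymbol 1}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\proc}[1]{\textnormal{\scshape #1}}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\title{A Short Proof of Constant-Factor Matching-Size Estimation\\in Random-Order Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
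We give a short proof that one pass over a uniformly random ordering
of the edges of a graph, with $O(\log^2 n)$ bits of memory, suffices to
approximate its maximum matching size within a constant factor. Our
algorithm is deterministic, is not told the stream length, and spends
$O(\log n)$ word operations on each edge.

Farhadi, Hajiaghayi, and Monemizadeh (2026) proved this theorem by
analyzing a recursive sampler on independent edge samples and carrying
the analysis over to random order with a relative-entropy argument.
We work with the random permutation throughout.

The new ingredient is a recursive vertex test with a single stopping
rule: it halts as soon as it has spent half of its steps on recursive
calls. Its analysis needs only the symmetry of a random permutation
and an elementary covering lemma. The approximation factor also drops
from $2^{28}$ to less than $2^{19}$.
\end{abstract}

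\section{Introduction}
\label{sec:intro}

Can a streaming algorithm tell roughly how large a maximum matching is
while remembering only a logarithmic number of vertices? Storing a
matching is out of the question in this much space. When the edges
come in random order, however, the algorithm can explore the graph by
waiting for an edge at a remembered vertex and moving to its other
endpoint.

Kapralov, Khanna, and Sudan~\cite{KKS14} used recursive exploration of
this kind to achieve polylogarithmic space and approximation.
Kapralov, Mitrovi\'c, Norouzi-Fard, and Tardos~\cite{KMNT20} (KMNT)
showed that $O(\log^2 n)$ bits give a constant factor from independent
edge samples, and a factor $O(\log^2 n)$ from a random permutation.
Farhadi, Hajiaghayi, and Monemizadeh~\cite{FHM26} (FHM) recently closed
the gap between the two models.

All three papers first treat independent samples and then bound the
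effect of sampling without replacement. Keeping the loss in this second
step constant accounts for most of the FHM proof. It involves aligned
deadlines, randomized thresholds, an occupation bound for the recursion,
a reference distribution for the memory state, and a schedule of
refinement stages. We show that a different vertex test makes the
comparison between the models unnecessary.

\subsection{Our result}

Let $\nu(G)$ denote the number of edges in a maximum matching of $G$,
and let $[n]=\{1,\ldots,n\}$.

\begin{theorem}[Main result]\label{thm:main}
Let $C=360000$. There is a deterministic one-pass algorithm with the
following guarantee for all $n\ge0$ and all simple graphs $G=([n],E)$.
It receives $n$, but not $m=|E|$, and reads the edges in uniformly
random order. Its output $\widehat\nu$ is an integer, and
\[
 \Prb\!\left\{\frac{\nu(G)}{C}\le\widehat\nu\le\nu(G)\right\}
 \ge\frac7{10}.
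\]
For every edge order, its memory is $O(\log^2(n+2))$ bits, its running
time is $O((m+1)\log(n+2))$ word operations, and its output is zero if
$m=0$ and positive if $m\ge1$.
\end{theorem}

This implies the main theorem of FHM~\cite[Theorem 1.1]{FHM26}, which
allows private randomness and asks for success probability $2/3$.
Since $C<2^{19}$, it also implies the sharpened version in their
appendix. Table~\ref{tab:comparison} lists the bounds.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}llll@{}}
\toprule
Result & Input model & Approximation & Space (bits)\\
\midrule
Kapralov, Khanna, Sudan~\cite{KKS14} & Random order & $\polylog n$ & $\polylog n$\\
KMNT~\cite{KMNT20} & Independent samples & $O(1)$ & $O(\log^2 n)$\\
KMNT~\cite{KMNT20} & Random order, $m\ge3n$ & $O(\log^2 n)$ & $O(\log^2 n)$\\
FHM~\cite{FHM26}, main proof & Random order & $2^{142}$ & $O(\log^2 n)$\\
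FHM~\cite{FHM26}, appendix & Random order & $2^{28}$ & $O(\log^2 n)$\\
\midrule
Theorem~\ref{thm:main} & Random order & $<2^{19}$ & $O(\log^2 n)$\\
\bottomrule
\end{tabular}
\caption{Matching-size estimators for general graphs in polylogarithmic space.}
\label{tab:comparison}
\end{table}

\paragraph{Computational model.}
As in~\cite{FHM26}, we use a RAM with integer arithmetic on
$\Theta(\log(n+2))$-bit words, and a marker announces the end of the
stream. The edge order is the only source of randomness.

\subsection{Related work}

\paragraph{Recursive tests.}
Testing a vertex by recursively testing the neighbors that appear in
the stream goes back to~\cite{KKS14}. KMNT stop a test once the score
of its neighbors, which also bounds the work spent on them, reaches a
threshold. They analyze the outcome through a fractional matching and
a vertex cover. Our stopping rule is a version of theirs that has no
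levels, and we use the same duality. Judging an edge by the part of the
stream that follows it is also the basis of the estimators for
bounded-arboricity graphs in~\cite{CJMM17,MV18}.

\paragraph{Counting experiments.}
We take the outer estimator from FHM. They make the duration of an
edge experiment, called a root, proportional to its reward, and then
count roots. We also follow them in applying the one-root analysis to
the unread graph, in protecting a fixed matching by using only a short
prefix, and in completing the observed edges to a longer stream for the
analysis. We invoke none of their lemmas.

\paragraph{Maximal inequalities.}
Lemma~\ref{lem:maximal} is the maximal ergodic inequality~\cite{YK39}
for a cyclic shift. We include the standard covering proof; see Keane
and Petersen~\cite{KP06} for a short treatment of the general theorem.

\section{Our approach and techniques}
\label{sec:techniques}

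A test of $v$ waits for an edge $vw$, lends the stream to a test of $w$
until that test halts, and then waits again. It earns one credit for
each step spent waiting and pays one for each step lent. It halts when
its credit returns to zero. A root reads an edge and tests both
endpoints, on alternate positions, until either test halts. We prove
that the expected duration of a root is $\Theta(\nu(G))$, so the number
of consecutive roots that fit in a stream reveals $\nu(G)$.

Define the load of $v$ as the contribution of the edges at $v$ to the
expected number of rounds of a root. Two facts about loads give the
duration bound.

\paragraph{Every load is at most two.}
Suppose a test of $v$ meets $vw$ while waiting at step $t$, and the test
of $w$ lasts for $t$ steps. Then $v$ runs out of credit. This can happen
for only one $t$ in any execution, so the probabilities of these events
sum to at most one. After a rearrangement of stream positions, that sum
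is at least half the load of $v$.

\paragraph{A test that is likely to halt has a large load.}
When a test halts, its children have filled half of an initial interval
of its input. The maximal inequality bounds the probability of this by
the mean work requested per position. To express that mean as a load,
we cut off each child at the lifetime of a second test of $v$, run on
disjoint positions. The cutoff has no effect when the first test is the
shorter of the two, and symmetry covers the other case.

\medskip
Both arguments rest on \emph{exchangeability}: the edges at any fixed
list of $k$ distinct positions form a uniformly random sequence of $k$
distinct edges. Neither requires different tests to be even
approximately independent.

\section{The recursive streaming estimator}
\label{sec:algorithm}

\subsection{Vertex tests}

A test is a process that is fed edges one at a time and performs one
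\emph{step} for each. It holds a vertex, an integer credit, and at most
one child, which is itself a test.

\begin{algorithm}[H]
\caption{$\proc{Test}(v)$}
\label{alg:test}
\small
Start with credit $0$ and no child. A step on edge $e$ is as follows.
\begin{enumerate}[leftmargin=1.7em]
\item Do exactly one of the following, according to the state before the step.
\begin{enumerate}[leftmargin=1.7em]
\item \emph{Free step (there is no child).} Add $1$ to the credit.
If $e=vw$ for some $w$, create a new $\proc{Test}(w)$ as the child.
The child is not fed $e$.
\item \emph{Busy step (there is a child).} Subtract $1$ from the credit
and feed $e$ to the child. If the child halts, erase it.
\end{enumerate}
\item If the credit is now $0$, erase all descendants and halt.
\end{enumerate}
\end{algorithm}

For a finite edge sequence $\sigma$, the \emph{lifetime}
$\ell(v,\sigma)$ is the number of steps that a new $\proc{Test}(v)$
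performs on $\sigma$. It includes the halting step, and it equals
$|\sigma|$ if the test does not halt. Whether step $t$ is performed,
and whether it is free, are determined by the first $t-1$ edges.

The first step is free, and the credit is the number of free steps
minus the number of busy steps. Hence, for $1\le t\le\ell(v,\sigma)$,
\begin{equation}\label{eq:half}
 \#\{\text{busy steps among the first }t\}\le t/2,
\end{equation}
with equality if and only if the test halts at step $t$.

\subsection{Roots and the output}

A \emph{root} reads one edge $uv$, with $u<v$, and creates
$\proc{Test}(u)$ and $\proc{Test}(v)$. It then works in rounds of two
edges, feeding the first to $\proc{Test}(u)$ and the second to
$\proc{Test}(v)$. It ends after the first round in which either test
halts, or when its input runs out. Its \emph{duration} is the number of
edges it reads, including $uv$.

\begin{algorithm}[H]
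\caption{$\proc{Estimate}$}
\label{alg:estimate}
\small
\begin{enumerate}[leftmargin=1.7em]
\item Select the edges at positions $1,21,41,\ldots$ as they arrive,
and ignore all others.
\item Run roots one after another on the selected edges: a selected
edge goes to the current root if there is one, and otherwise starts a
new root.
\item Count the number $T$ of selected edges and the number $N$ of
roots started.
\item At the end of the stream, return $0$ if $T=0$, and
$\lceil T/(100N)\rceil$ otherwise.
\end{enumerate}
\end{algorithm}

\section{The matching proxy in random order}
\label{sec:proxy}

In this section we follow a single root that is given the entire
stream. Fix a graph $G$ with $m\ge1$ edges, put $\nu=\nu(G)$, and let
$e_1,\ldots,e_m$ be a uniform permutation of its edges. Set
\[
 h=\left\lfloor\frac{m-1}2\right\rfloor,\qquad X=e_1,\qquad
 A=(e_2,e_4,\ldots,e_{2h}),\qquad B=(e_3,e_5,\ldots,e_{2h+1}).
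\]
If $X=uv$ with $u<v$, the root completes
$R=\min\{\ell(u,A),\ell(v,B)\}$ rounds. Since $m\le2h+2$, its duration
$D$ satisfies
\begin{equation}\label{eq:duration}
 1+2R\le D\le2+2R.
\end{equation}
The \emph{load} of a vertex $v$ is $\lambda(v)=\E[R\,\ind_{\{v\in X\}}]$,
so $\sum_v\lambda(v)=2\E[R]$. The triples $(X,A,B)$ and $(X,B,A)$ have
the same law. It therefore does not matter which endpoint receives $A$,
and
\begin{equation}\label{eq:load}
 \lambda(v)=\sum_{w\sim v}
 \E\bigl[\ind_{\{X=vw\}}\min\{\ell(v,A),\ell(w,B)\}\bigr].
\end{equation}

\subsection{Loads are bounded}

We splice the inputs of the two endpoint tests into one input, on which
the second test becomes a child of the first.

\begin{lemma}[Load bound]\label{lem:load}
Every vertex $v$ satisfies $\lambda(v)\le2$.
\end{lemma}
\begin{proof}
For $1\le t\le h$, let $\mathcal E_t$ be the event that
\begin{itemize}
\item $\proc{Test}(v)$ on $A$ performs step $t$, and this step is free; and
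\item $X=vw$ for some $w$ with $\ell(w,B)\ge t$.
\end{itemize}
Suppose $X=vw$, and let $r=\min\{\ell(v,A),\ell(w,B)\}$.
By~\eqref{eq:half}, at least $r/2$ of the first $r$ steps of
$\proc{Test}(v)$ on $A$ are free, so at least $r/2$ of the events
$\mathcal E_t$ occur. Thus~\eqref{eq:load} gives
$\lambda(v)\le2\sum_{t=1}^h\Prb(\mathcal E_t)$.

Assume that $\mathcal E_t$ occurs, and run $\proc{Test}(v)$ on
\[
 \sigma_t=(A_1,\ldots,A_{t-1},\,X,\,B_1,\ldots,B_t).
\]
The first $t-1$ edges agree with $A$, so step $t$ is performed and is
free. This step creates the child $\proc{Test}(w)$ and leaves a credit
$c$ with $1\le c\le t$. The child is fed $B_1,B_2,\ldots$ and does not
halt before its own step $t$. Steps $t+1,\ldots,t+c$ of the parent are
therefore busy. Hence $\proc{Test}(v)$ halts by step $2t$, and its last
free step is step $t$.

By exchangeability, $\sigma_t$ has the law of $(e_1,\ldots,e_{2t})$.
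Consequently
\[
 \Prb(\mathcal E_t)\le
 \Prb\{\proc{Test}(v)\text{ halts on }(e_1,\ldots,e_m)
       \text{ and its last free step is step }t\}.
\]
The events on the right are disjoint for different $t$, so
$\sum_t\Prb(\mathcal E_t)\le1$.
\end{proof}

\subsection{Halting requires load}

The following deterministic lemma limits the number of starting points
from which a nonnegative sequence can have a large average.

\begin{lemma}[Maximal inequality]\label{lem:maximal}
Let $(f_i)_{i\in\mathbb Z}$ be nonnegative with period $p$. Call $i$
\emph{heavy} if $f_{i+1}+\cdots+f_{i+t}\ge t/2$ for some $1\le t\le p$.
The number $H$ of heavy indices in $\{0,\ldots,p-1\}$ is at most
$2(f_1+\cdots+f_p)$.
\end{lemma}
\begin{proof}
Fix an integer $q\ge1$. Cover the $qH$ heavy indices in
$\{0,\ldots,qp-1\}$ greedily: take the smallest uncovered one, say $i$,
choose a $t$ that witnesses its heaviness, and cover $i,\ldots,i+t-1$.
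The corresponding intervals $\{i+1,\ldots,i+t\}$ are disjoint subsets
of $\{1,\ldots,(q+1)p\}$, and the length of each is at most twice its
$f$-sum. Hence $qH\le2(q+1)(f_1+\cdots+f_p)$. Divide by $q$ and let
$q\to\infty$.
\end{proof}

We apply this with $f_i$ equal to the truncated lifetime of the child
that the $i$th edge would create.

\begin{lemma}[Halting bound]\label{lem:halt}
Every vertex $v$ satisfies
$\Prb\{\proc{Test}(v)\text{ halts on }A\}\le4\lambda(v)$.
The same bound holds for $B$.
\end{lemma}
\begin{proof}
Let $\mathcal H_B$ be the event that $\proc{Test}(v)$ halts on $B$ and
$\ell(v,B)\le\ell(v,A)$. Define $\mathcal H_A$ by interchanging $A$ and
$B$. These events have equal probability. If $\proc{Test}(v)$ halts on
$A$ and $\mathcal H_A$ fails, then $\ell(v,B)<\ell(v,A)\le h$, so
$\mathcal H_B$ occurs. It thus suffices to prove
$\Prb(\mathcal H_B)\le2\lambda(v)$.

List the $p=m-h$ edges outside $A$ in stream order as $Y_1,\ldots,Y_p$,
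and extend this list periodically. For $i\in\mathbb Z$, put
$B^{i}=(Y_{i+1},\ldots,Y_{i+h})$ and
\[
 f_i=\begin{cases}
 \min\{\ell(v,A),\ell(w,B^{i})\},&\text{if }Y_i=vw,\\
 0,&\text{if }v\notin Y_i.
 \end{cases}
\]
Since $p\ge h+1$, the triple $(Y_i,A,B^{i})$ occupies $2h+1$ distinct
fixed positions, so it has the law of $(X,A,B)$. In particular,
$\E[f_i]=\lambda(v)$ by~\eqref{eq:load}.

Suppose that $\proc{Test}(v)$ halts on $B^{i}$ at a step
$t\le\ell(v,A)$. For each $i$, this event has probability
$\Prb(\mathcal H_B)$. By the equality case of~\eqref{eq:half}, the test
has exactly $t/2$ busy steps, and each is a step of one of its children.
A child created at step $s$ is $\proc{Test}(w)$, where $Y_{i+s}=vw$.
It is fed an initial segment of $B^{i+s}$ of length at most
$t-s\le\ell(v,A)$, so it performs at most $f_{i+s}$ steps. Summing over
the children gives $f_{i+1}+\cdots+f_{i+t}\ge t/2$. As $t\le h<p$, the
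index $i$ is heavy.

Each index is therefore heavy with probability at least
$\Prb(\mathcal H_B)$. Taking expectations in Lemma~\ref{lem:maximal}
yields $p\,\Prb(\mathcal H_B)\le2p\,\lambda(v)$.
\end{proof}

\subsection{The mean duration of a root}

We now sum the two vertex bounds over a maximum matching.

\begin{proposition}[Matching proxy]\label{prop:proxy}
For every graph with at least one edge, $\nu/9\le\E[D]\le10\nu$.
\end{proposition}
\begin{proof}
Let $M$ be a maximum matching. Every edge meets one of its $2\nu$
endpoints, so Lemma~\ref{lem:load} gives
$\E[R]\le\sum_{v\in V(M)}\lambda(v)\le4\nu$.
By~\eqref{eq:duration}, $\E[D]\le2+8\nu\le10\nu$.

For the lower bound, take $uv\in M$ with $u<v$. If $X=uv$ and $R<h$,
then $\proc{Test}(u)$ halts on $A$ or $\proc{Test}(v)$ halts on $B$.
Conditional on $A$ alone, or on $B$ alone, the probability that $X=uv$
is at most $1/(m-h)$. Lemma~\ref{lem:halt} therefore gives
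\[
 \Prb\{X=uv,\ R=h\}\ge\frac1m-\frac{4\lambda(u)+4\lambda(v)}{m-h}.
\]
Multiply by $h$ and sum over $M$. Since $h\le m-h$ and the edges of $M$
are vertex-disjoint,
\[
 \E[R]\ge\frac{h\nu}m-4\sum_v\lambda(v)=\frac{h\nu}m-8\E[R].
\]
Thus $\E[R]\ge h\nu/(9m)$. Finally, \eqref{eq:duration} and
$\nu\le m\le2h+2$ imply
\[
 \E[D]\ge1+\frac{2h\nu}{9m}\ge\frac{(2+2h)\nu}{9m}\ge\frac\nu9.
 \qedhere
\]
\end{proof}

\section{Estimating from the number of roots}
\label{sec:count}

When a root ends, the unread edges are again in uniform order, so
Proposition~\ref{prop:proxy} applies to the next root. First moments,
summed as in Wald's identity, then control the count on both sides.

\begin{proposition}[Root count]\label{prop:count}
Let $G$ have $m\ge1$ edges and matching size $\nu$. With probability at
least $7/10$, the final counters of Algorithm~\ref{alg:estimate} satisfy
\[
 \frac{\nu}{3600}\le\frac TN\le100\nu.
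\]
\end{proposition}
\begin{proof}
The algorithm selects $T=\lceil m/20\rceil$ edges. For the analysis,
list the selected edges first and the ignored edges after them, each
group in stream order. This rearrangement of positions depends only on
$m$, so the new list is a uniform permutation. Run consecutive roots on
the whole list. Let $D_i$ be the duration of root $i$, with $D_i=0$ if
the list is already exhausted. Put $S_0=0$ and $S_i=D_1+\cdots+D_i$.
This run agrees with the algorithm on the first $T$ edges, so
\[
 N=\#\{i\ge1:S_{i-1}<T\}.
\]

Let $P_i$ be the sequence of the first $S_{i-1}$ edges of the list, and
let $G_i$ be the graph of the remaining edges. Whether $S_{i-1}=s$ is
determined by the first $s$ edges. Conditional on $P_i$, the edges of
$G_i$ therefore follow in uniform order, and
Proposition~\ref{prop:proxy} gives
\begin{equation}\label{eq:conditional}
 \nu(G_i)/9\le\E[D_i\mid P_i]\le10\nu(G_i)\le10\nu.
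\end{equation}
These inequalities hold trivially when $G_i$ has no edges. We now
exclude three events, each of probability at most $1/10$.

\smallskip\noindent\emph{Too few roots.}
Let $k=\lfloor T/(100\nu)\rfloor$. If $T/N>100\nu$, then $N\le k$, and
so $S_k\ge T$. By~\eqref{eq:conditional}, $\E[S_k]\le10\nu k\le T/10$.
Markov's inequality gives $\Prb\{T/N>100\nu\}\le1/10$.

\smallskip\noindent\emph{Loss of the matching.}
Let $I_i$ be the indicator that $S_{i-1}<T$ and $\nu(G_i)\ge\nu/2$, and
put $N'=\sum_iI_i$. Fix a maximum matching of $G$. If $N'\ne N$, more
than $\nu/2$ of its edges lie in the first $T-1$ positions of the list.
The expected number there is $\nu(T-1)/m\le\nu/20$, so
$\Prb\{N'\ne N\}\le1/10$.

\smallskip\noindent\emph{Too many roots.}
The indicator $I_i$ is a function of $P_i$, and $\sum_iD_i=m$.
By~\eqref{eq:conditional},
\[
 m\ge\sum_i\E[I_iD_i]
  =\sum_i\E\bigl[I_i\,\E[D_i\mid P_i]\bigr]
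  \ge\frac\nu{18}\,\E[N'].
\]
Hence $\Prb\{N'>180m/\nu\}\le1/10$.

\smallskip
Outside these three events, $T/N\le100\nu$ and
$N=N'\le180m/\nu\le3600\,T/\nu$.
\end{proof}

\section{Space and running time}
\label{sec:resources}

The stopping rule also bounds the depth of the recursion, whatever the
edge order.

\begin{proposition}[Worst-case bounds]\label{prop:resources}
On every ordering of the edges of a simple $n$-vertex graph,
Algorithm~\ref{alg:estimate} uses $O(\log^2(n+2))$ bits and
$O((m+1)\log(n+2))$ word operations.
\end{proposition}
\begin{proof}
The empty stream takes constant time, so assume $m\ge1$. At most one
root is active. Each of its two tests is stored with its chain of
descendants as a stack of (vertex, credit) pairs.

Define the age of a test as the number of steps it has performed. A
test of age zero has no child. A test of age $t\ge1$ that has not halted
has had fewer than $t/2$ busy steps, by~\eqref{eq:half}. Its child, if
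it has one, therefore has age less than $t/2$. All ages are at most $m$,
so a stack holds at most $2+\log_2m$ pairs between steps, and a step
adds at most one pair.

Every credit and counter is $O(m)=O(n^2)$. The two stacks, the counters
$T$ and $N$, the position modulo $20$, and the position within the
current round thus occupy $O(\log(n+2))$ words. To process a step,
increment the top credit of the relevant stack, decrement its other
credits, and push a new pair if the edge meets the top vertex. If a
decremented credit has reached zero, delete the lowest such pair and
everything above it. This takes $O(\log(n+2))$ word operations. The
output takes one integer division.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:estimate} is deterministic, makes one pass, and does
not use $m$. It returns zero when $m=0$. Otherwise $T,N\ge1$, and
$\widehat\nu=\lceil T/(100N)\rceil$ is a positive integer. By
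Proposition~\ref{prop:count}, with probability at least $7/10$,
\[
 \frac{\nu(G)}{360000}\le\frac{T}{100N}\le\nu(G).
\]
Both inequalities survive rounding up, because $\nu(G)$ is an integer.
Proposition~\ref{prop:resources} supplies the space and time bounds.
\end{proof}

\paragraph{Other success probabilities.}
For an integer constant $r\ge4$, select every $2r$th edge, starting with
the first, and replace $100$ by $10r$ in the output. The same three
applications of Markov's inequality, with $18r$ in place of $180$, give
success probability at least $1-3/r$ and approximation factor $360r^3$.
Theorem~\ref{thm:main} is the case $r=10$.

\begin{thebibliography}{9}

\bibitem{CJMM17}
G.~Cormode, H.~Jowhari, M.~Monemizadeh, and S.~Muthukrishnan.
The sparse awakens: Streaming algorithms for matching size estimation
in sparse graphs. In \emph{ESA}, 2017. arXiv:1608.03118.

\bibitem{FHM26}
A.~Farhadi, M.~Hajiaghayi, and M.~Monemizadeh.
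Constant-factor matching-size estimation in random-order streams.
arXiv:2611.21294, 2026.

\bibitem{KKS14}
M.~Kapralov, S.~Khanna, and M.~Sudan.
Approximating matching size from random streams. In \emph{SODA}, 2014.

\bibitem{KMNT20}
M.~Kapralov, S.~Mitrovi\'c, A.~Norouzi-Fard, and J.~Tardos.
Space efficient approximation to maximum matching size from uniform
edge samples. In \emph{SODA}, 2020. arXiv:1907.05725.

\bibitem{KP06}
M.~Keane and K.~Petersen.
Easy and nearly simultaneous proofs of the ergodic theorem and maximal
ergodic theorem. \emph{IMS Lecture Notes Monogr.\ Ser.}, 48:248--251, 2006.

\bibitem{MV18}
A.~McGregor and S.~Vorotnikova.
A simple, space-efficient, streaming algorithm for matchings in low
arboricity graphs. In \emph{SOSA}, 2018.

\bibitem{YK39}
K.~Yosida and S.~Kakutani.
Birkhoff's ergodic theorem and the maximal ergodic theorem.
\emph{Proc.\ Imp.\ Acad.\ Tokyo}, 15:165--168, 1939.

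\end{thebibliography}
\end{document}
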